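\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\varGamma}
\newcommand{\Om}{\varOmega}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\Sing}{\varSigma_F}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Curvature estimates without a convex function]{Curvature estimates for Weingarten hypersurfaces without a strictly convex function}
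\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B45, 53C42, 53E10}
\keywords{interior curvature estimates, Weingarten hypersurface, curvature flows}

\begin{abstract}
Gerhardt's curvature estimate for a general concave curvature function $F$ requires a strictly convex function on the ambient domain. We associate with $F$ a compact set $\Sing$ of weights and show that convexity is only needed with respect to these weights. If $\Sing$ is empty, no function is needed, and the estimate is interior in space and time in every Riemannian manifold. For all $F$ defined in a polyhedral cone or in $\C_2$, and for all curvature quotients, the convex function can be omitted if and only if $\Sing$ is empty.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om$ be a precompact domain in a smooth Riemannian manifold $N=N^{n+1}$, $n\ge2$, and let $0<f\in C^2(\bar\Om)$. We are interested in a priori bounds for the principal curvatures $\ka_1\le\dots\le\ka_n$ of hypersurfaces $M\subset\bar\Om$ which solve
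\begin{equation}\label{eq}
F_{|_M}=f,
\end{equation}
or which move by the flow
\begin{equation}\label{flow}
\dot x=-(F-f)\nu.
\end{equation}
The curvature functions are those of Gerhardt's paper \cite{G}.

\begin{assumption}\label{ass}
$\C\subset\R^n$ is an open, convex, symmetric cone which contains the positive cone $\C_+$. The function $F\in C^{4,\alpha}(\C)\cap C^0(\bar\C)$ is symmetric, concave and homogeneous of degree $1$. It vanishes on $\pa\C$, and $F$ and $F_i=\pa F/\pa\ka_i$ are positive in $\C$.
\end{assumption}

A hypersurface is \emph{admissible} if $\ka\in\C$ at each of its points. By \cite[Theorem 1.4]{G}, $C^1$-estimates for closed admissible flow hypersurfaces imply curvature estimates, as long as $\bar\Om$ carries a strictly convex function $\chi$. This is a global restriction on the ambient space; a single closed geodesic in $\bar\Om$ violates it. We ask how much of it is needed.

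Estimates which use no such function are known for special curvature functions. Heinz \cite{He} proved the interior estimate for Monge--Amp\`ere equations in two dimensions, and Guan and Lu \cite{GL} estimated closed hypersurfaces in Riemannian manifolds by means of the scalar curvature equation. Recently Li and Wu \cite{LW} obtained the interior estimate for the quadratic Hessian equation in all dimensions, see also \cite{HLT}. Qiu and Yan obtained it for Euclidean graphs of constant scalar curvature \cite{QY}, and for Hessian quotients whose degrees differ by at most two \cite{QY2}; curvature quotients of Euclidean graphs are treated by Han and Ma \cite{HM}. On the other hand, there are the singular solutions of Pogorelov \cite{P}, Urbas \cite{U} and Lu \cite{Lu}. Right-hand sides depending on the normal, for which we refer to \cite{Yan,Yang}, will not be considered here.

Our results concern all functions in Assumption~\ref{ass}. Let $\C^*$ be the set of $b\in\R^n$ with $\spd b\ka\ge0$ for all $\ka\in\C$, and define the compact, possibly empty, set of \emph{weights}
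\begin{equation}
\mc B=\Big\{\,b\in\C^*\colon b_1\ge\dots\ge b_n=0,\ \sum b_i=1\,\Big\}.
\end{equation}
The \emph{rank} $p\le n-1$ of a weight is the number of its positive components.

\begin{definition}\label{def}
A weight $b$ of rank $p$ is \emph{singular} if for every neighbourhood $U\subset\mc B$ of $b$ there are $b^j\in U$ and increasingly ordered $\ka^j\in\C$, $j\ge j_0$, such that $\inf_jF(\ka^j)>0$ and
\begin{equation}\label{sing}
\spd{b^j}{\ka^j}\le2^{-j},\qquad\ka^j_p\le1,\qquad\ka^j_n\le2^j,\qquad\sum_j2^{-j}\ka^j_{p+1}<\infty.
\end{equation}
The set of singular weights is denoted by $\Sing$. A function $\chi\in C^2(\bar\Om)$ is \emph{$F$-convex} if the eigenvalues $\chi_1\le\dots\le\chi_{n+1}$ of its Hessian satisfy
\begin{equation}
\sum_{i=1}^nb_i\chi_i>0\quad\text{in }\bar\Om\qquad\forall\,b\in\Sing.
\end{equation}
\end{definition}

The set $\Sing$ is compact, since the rank is lower semicontinuous and \eqref{sing} becomes weaker when $p$ decreases. Strictly convex functions are always $F$-convex. If $\C\ne\C_+$, all weights have rank at least $2$, so that the squared distance to a simple closed geodesic is $F$-convex in a tubular neighbourhood. If $\Sing=\emptyset$, every function is $F$-convex.

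The geometric setting is that of \cite{G}, except that we allow a boundary. A neighbourhood of $\bar\Om$ is covered by Gaussian coordinates $x=(x^0,x')$, where $x'$ ranges in a Riemannian manifold $\mc S_0$, and $\eta$ is the unit vector field in the direction of $\pa/\pa x^0$. Let $\mc D\subset\mc S_0$ be a compact domain; the case of closed hypersurfaces is $\mc D=\mc S_0$. We consider admissible graphs
\begin{equation}
M(t)=\graph u(t,\cdot)\subset\bar\Om,\qquad0\le t<T^*,
\end{equation}
over $\mc D$, with $D^4u$ and $D^2\dot u$ continuous, which move with the normal velocity \eqref{flow} and satisfy
\begin{equation}\label{hyp}
F\ge f,\qquad\spd\eta\nu\ge2\theta>0.
\end{equation}
The second inequality is the $C^1$-estimate. For closed hypersurfaces the first one is preserved by the flow, cf.\ \cite[Section 2]{G}. Solutions of \eqref{eq} are included as stationary flows.

\begin{thm}\label{main}
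Let $F$ satisfy Assumption~\ref{ass} and let $M(t)$ be a flow as above. Let $\chi$ be $F$-convex, with $\chi\le0$ on $\pa M(t)$ for all $t$. Then, for every $\sigma>0$,
\begin{equation}\label{est}
\abs{\ka_i}\le c\qquad\text{wherever}\quad\chi\ge\sigma\quad\text{and}\quad t\ge\sigma,
\end{equation}
and at these points $\ka$ lies in a fixed compact subset of $\C$. The constant depends only on $\sigma$, $\theta$, $F$, $\chi$, $\abs f_{2,\Om}$, $\inf f$, $\mc D$ and the ambient geometry. The restriction $t\ge\sigma$ can be dropped if $c$ may also depend on a curvature bound for $M(0)$.
\end{thm}

For closed hypersurfaces we may add a constant to $\chi$, so that the estimate holds everywhere. Thus ``strictly convex'' can be replaced by ``$F$-convex'' in \cite[Theorem 1.4]{G}, at the price of a constant which depends on $F$ and not only on $F(1,\dots,1)$. Choosing for $\chi$ a cut-off function of $x'$ we obtain:

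\begin{cor}\label{int}
Let $\Sing=\emptyset$. Then, in an arbitrary Riemannian manifold, the principal curvatures are a priori bounded over each compact subset of $\mc D\setminus\pa\mc D$ for $t\ge\sigma>0$, independently of initial and boundary data. For closed hypersurfaces they are bounded on $[0,T^*)$, and no function $\chi$ is required.
\end{cor}

For instance, $\Sing=\emptyset$ if $F$ is locally H\"older continuous in $\bar\C$ with an exponent $\alpha>\frac12$. Indeed, $\dist(\ka,\pa\C)\le\sqrt n\spd b\ka$ for $b\in\mc B$, so that \eqref{sing} implies $F(\ka^j)\le c\,2^{j(1-2\alpha)}$.

A converse holds when the first $p$ components in \eqref{sing} do not drift with $j$. We say that $F$ has a \emph{singular profile} if there are a weight $b$ of rank $p$, a vector $\mu\in\R^p$ with $\sum_{i\le p}b_i\mu_i=0$, and numbers $a_j>0$ with $\sum2^{-j}a_j<\infty$, such that the points
\begin{equation}\label{prof}
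(\mu_1+2^{-j},\dots,\mu_p+2^{-j},\,a_j,\,2^j,\dots,2^j),\qquad j\ge j_0,
\end{equation}
belong to $\C$ and $F$ has a positive lower bound on them.

\begin{thm}\label{blow}
If $F$ has a singular profile, then there are a smooth manifold $N$, a domain $\Om$, a smooth $f>0$ and a flow of closed admissible graphs in $\Om$ satisfying \eqref{hyp}, whose curvature becomes unbounded in finite time. If $\mu=0$, then $N$ even carries a smooth convex function with $\chi_{p+1}>0$ everywhere.
\end{thm}

Let $H_k$ be the elementary symmetric polynomials, $H_0=1$, and let $\C_k$ be their G\aa rding cones.

\begin{thm}\label{quot}
Let $F=(H_k/H_l)^{1/(k-l)}$ in $\C_k$, $0\le l<k\le n$. If $k-l\le2$, then $\Sing=\emptyset$. If $k-l\ge3$, then $F$ has a singular profile with $p=n-k+1$ and $\mu=0$, and $\chi$ is $F$-convex as soon as
\begin{equation}\label{qc}
(\chi_1,\dots,\chi_{n-l-2})\in\C_{k-l-2}\subset\R^{n-l-2}.
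\end{equation}
\end{thm}

For $k-l=3$, in particular for $H_3$, condition \eqref{qc} reads $\chi_1+\dots+\chi_{n-k+1}>0$. By Theorem~\ref{blow} one can neither add a further eigenvalue to this sum nor allow it to vanish.

\begin{thm}\label{iff}
Let $F$ satisfy Assumption~\ref{ass}. Suppose that $\C$ is polyhedral, or that $\C=\C_2$, or that $F$ is one of the quotients in Theorem~\ref{quot}. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sing=\emptyset$.
\item[(ii)] The interior estimate of Corollary~\ref{int} holds in every Riemannian manifold.
\item[(iii)] In every Riemannian manifold, every flow of closed admissible graphs as above has bounded principal curvatures.
\item[(iv)] $F$ has no singular profile.
\end{enumerate}
\end{thm}

\begin{rem}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) hold for every $F$. We do not prove (iv)$\Rightarrow$(i) for an arbitrary function in an arbitrary cone, and we do not claim that \eqref{qc} is optimal for $k-l\ge4$.
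\end{rem}

The idea of the proof is that the hypersurface itself supplies the missing convexity. In Section~\ref{aux} we average a negative power of the distance to $M$ over cones below $M$ and over many scales. The result is a bounded function whose Hessian is as positive as we please with respect to the non-singular weights. That convexity passes from a boundary to functions of the distance is the principle behind Oka's lemma, cf.\ \cite{HL}; the second variation of the distance is also central in \cite{QY}. The strategy of combining a strict convexity property with a Pogorelov type estimate appears, for $H_2$, in \cite{Mo,LW,QY}. The maximum principle in Section~\ref{curv} follows \cite{SUW,G}, and the reduction to weights with $b_n=0$ is a form of the subsolution argument of Guan \cite{Gu} and Sz\'ekelyhidi \cite{Sz}. The barrier in Section~\ref{ex} is modelled on the examples in \cite{P,U}.

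\section{An auxiliary function}\label{aux}

We shall use the following standard consequences of Assumption~\ref{ass}, cf.\ \cite[Chapter 2]{CP}. With $H=\sum\ka_i$,
\begin{equation}\label{std}
0<F\le\tfrac1nF(1,\dots,1)H,\qquad\sum F_i\ge F(1,\dots,1),\qquad F_1\ge\dots\ge F_n.
\end{equation}
Moreover $F(\ka+\ka')\ge F(\ka)$ for $\ka'\in\bar\C$, and hence $(F_i)\in\C^*$.

Since $\C$ is open and symmetric, $\spd b\ka>0$ for $b\in\mc B$ and $\ka\in\C$, in whatever order the $\ka_i$ are arranged. If $b$ has rank $p$, averaging over permutations shows that
\begin{equation}\label{psum}
\text{any $p$ components of a vector in $\C$ have a positive sum.}
\end{equation}

We identify symmetric bilinear forms with endomorphisms and write $D$ for the ambient connection. A symmetric endomorphism $B$ of $T_xN$ is \emph{of type $b$} if its eigenvalues are $b_1,\dots,b_n,0$. If $A$ is symmetric with eigenvalues $\alpha_1\le\dots\le\alpha_{n+1}$, then
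\begin{equation}\label{trace}
\tr(BA)\ge\sum_{i=1}^nb_i\alpha_i.
\end{equation}

In this section $M=\graph u\subset\bar\Om$ is a single admissible graph over $\mc D$ with $\spd\eta\nu\ge2\theta$ and $F\ge f_0>0$. We fix $\varrho>0$ and put
\begin{equation}
W_\delta=\{\,x\colon x'\in\mc D,\ \dist(x',\pa\mc D)>\varrho,\ \abs{x^0-u(x')}<\delta\,\}.
\end{equation}
All constants are independent of $M$.

\begin{prop}\label{omega}
Let $\mc K\subset\mc B\setminus\Sing$ be compact. There is a constant $c_1$ with the following property. For every $\Lambda>0$ there are constants $\delta,c_\Lambda>0$ such that each such $M$ admits a function $\omega\in C^\infty(W_\delta)$ with
\begin{equation}
0\le\omega\le c_1,\qquad\abs{D\omega}+\abs{D^2\omega}\le c_\Lambda,
\end{equation}
and, for $B$ of type $b$,
\begin{equation}
\tr(BD^2\omega)\ge-c_1\quad\text{if }b\in\mc B,\qquad\tr(BD^2\omega)\ge\Lambda\quad\text{if }b\in\mc K.
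\end{equation}
\end{prop}

Let $d$ be the distance to $M$, considered below $M$, i.e., in $\{x^0<u\}$. It is locally semiconcave and therefore has a second order Taylor expansion almost everywhere. Let $z$ be such a point, with $d(z)$ small, and suppose that its nearest point $y\in M$, which is unique, is not on $\pa M$. We transport the normal $\nu$ and the second fundamental form $h$ from $y$ to $z$ along the minimizing geodesic, and extend $h$ by $h\nu=0$. The $\ka_i$ are evaluated at $y$.

\begin{lem}\label{dist}
At $z$ we have $Dd=-\nu$, $\ka_n\le2/d$, $\abs{\ka_i}\le2n/d$ and
\begin{equation}\label{hessd}
-D^2d\ge h+a\,d\,h^2-c\,d\,\bar g,\qquad a=\tfrac1{2n+1},
\end{equation}
where $\bar g$ is the ambient metric.
\end{lem}

\begin{proof}
Vary the geodesic so that $z$ moves along a geodesic with velocity $X$, the point $y$ moves in $M$ with velocity $Y$, and the variation field is affine in a parallel frame. Let $X^\top$ be the component of $X$ orthogonal to $\nu$. The first variation of length is $-\spd\nu X$, and the second variation gives
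\begin{equation}
D^2d(X,X)\le\frac{\abs{X^\top-Y}^2}d-h(Y,Y)+c\,d\,(\abs X^2+\abs Y^2).
\end{equation}
For $X=0$ we get $\ka_n\le2/d$, and $H>0$ yields the bound for $\abs{\ka_i}$. Now let $Y=X^\top+a\,d\,hX$. Then $\abs Y\le2\abs X$, the first term equals $a^2d\abs{hX}^2$, and
\[
h(Y,Y)\ge h(X,X)+(2a-2na^2)\,d\,\abs{hX}^2.
\]
Since $2a-(2n+1)a^2=a$, the result follows.
\end{proof}

Because of the $C^1$-estimate, $d$ is comparable to the vertical distance from $M$. Hence there are small constants $\theta',\bar r\in(0,1)$ such that, for
\[
0<r\le\bar r,\qquad x\in W_{\theta'r},\qquad v\in T_xN,\quad\abs{v+\eta(x)}\le\theta',
\]
the point $z=\exp_x(rv)$ lies below $M$, its nearest points are not on $\pa M$, and
\begin{equation}\label{cone}
c^{-1}r\le d(z)\le c\,r,\qquad\spd\nu v\le-\theta.
\end{equation}
Here and below $\nu$ and $h$ are transported further from $z$ to $x$ along the radial geodesic. For fixed $x$ they are measurable functions of $(r,v)$, defined for each $r$ and almost every $v$. The tensor
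\begin{equation}
\hat h=h+\frac2d\,\nu\otimes\nu
\end{equation}
has the eigenvalues $\ka_1\le\dots\le\ka_n\le2/d$.

Let $m=m(x,v)$ be the square of a fixed smooth radial function of $v+\eta(x)$, supported in $\abs{v+\eta(x)}\le\theta'/2$, with $\int m\,dv=1$. Its first derivatives are bounded by $c\sqrt m$. Define
\begin{equation}
\omega_r(x)=\int_{T_xN}\frac{r^2}{d(\exp_x(rv))^2}\,m(x,v)\,dv,\qquad x\in W_{\theta'r}.
\end{equation}
Then $0\le\omega_r\le c$. Taking $z$ as the variable of integration, we see that $\omega_r$ is smooth and $\abs{D^i\omega_r}\le c\,r^{-i}$ for $i=1,2$.

\begin{lem}\label{hess}
Let $B$ be of type $b\in\mc B$ at $x$ and set
\begin{equation}
E=E(r,v)=\frac{\spd b\ka}r+\tr(B\hat h^2).
\end{equation}
Both summands are non-negative, and
\begin{equation}
\tr(BD^2\omega_r)\ge c^{-1}\int E\,m\,dv-c.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{dist}, the function $\rho=r^2/d^2$ satisfies almost everywhere
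\begin{equation}\label{rho}
D\rho=\frac{2\rho}d\,\nu,\qquad D^2\rho\ge2\rho\Big\{\frac3{d^2}\,\nu\otimes\nu+\frac hd+ah^2-c\,\bar g\Big\}.
\end{equation}
Let $x(s)$ be the geodesic through $x$ with unit velocity $X$. Extend $v$ parallel along it and put $z(s)=\exp_{x(s)}(rv)$ and $m(s)=m(x(s),v)$. The Jacobi equation gives $z'(0)=X+O(r^2)$. The covariant acceleration $z''(0)$ depends smoothly on $r$ and vanishes for $r=0$, so it is $O(r)$.

Since $\rho$ is locally Lipschitz and semiconvex, the second difference quotients of $\rho(z(s))m(s)$ are bounded from below uniformly in $v$. Fatou's lemma yields
\[
D^2\omega_r(X,X)\ge\int\big\{[D^2\rho(z',z')+\spd{D\rho}{z''}]\,m+2\spd{D\rho}{z'}m'+\rho\,m''\big\}\,dv.
\]
We insert \eqref{rho}. The lower bound for $D^2\rho$ is of size $O(r^{-2})$, so that replacing $z'$ by $X$ in it causes a bounded error. The terms with $z''$ and $m''$ are bounded too, and
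\[
2\spd{D\rho}{z'}m'\ge-\frac cr\abs{\spd\nu X}\sqrt m-c\ge-\frac\rho{d^2}\spd\nu X^2m-c.
\]
Therefore
\[
D^2\omega_r\ge\int2\rho\Big\{\frac{\hat h}d+\frac1{2d^2}\,\nu\otimes\nu+ah^2\Big\}m\,dv-c\,\bar g.
\]
Now use $\hat h^2=h^2+4d^{-2}\nu\otimes\nu$, together with \eqref{trace} and \eqref{cone}.
\end{proof}

The next lemma says that the curvature in the radial direction $v$ has a bounded integral over all scales, and that the normal cannot be radial for most $v$.

\begin{lem}\label{rad}
If $\bar r$ is small, there are constants $c,\gamma>0$ such that the following holds for $0<r_1<r_0\le\bar r$ and $x\in W_{\theta'r_1}$.
\begin{enumerate}
\item[(i)] $\displaystyle\int_{r_1}^{r_0}\!\int h(v,v)\,m\,dv\,dr\le c$.
\item[(ii)] Let $\pi$ be the orthogonal projection onto a subspace of $T_xN$ of dimension at least $2$, and $V=\pi v/\abs{\pi v}$. For every $r\in[r_1,r_0]$ the set $\{v\colon\abs{\nu+V}\ge\gamma\}$ has measure at least $2\gamma$ with respect to $m\,dv$.
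\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $r\mapsto-d(\exp_x(rv))$ is semiconvex on $[r_1,r_0]$ with Lipschitz constant $\abs v\le2$. Hence the integral of its pointwise second derivative is at most $4$. By \eqref{hessd} this derivative is at least $h(v,v)-c$ for almost all $(r,v)$.

(ii) Consider $G(v)=r^{-1}d(\exp_x(rv))$ on the Euclidean space $T_xN$. In normal coordinates the differential of $\exp_x$ at $rv$ agrees with parallel transport up to $O(r^2)$, and the Christoffel symbols are $O(r)$. Lemma~\ref{dist} therefore gives
\[
DG=-\nu+O(r^2),\qquad\Delta G\le-rH+c\,r^2\le c\,r^2
\]
almost everywhere. Since $G$ is semiconcave, the last inequality also holds in the sense of distributions. Thus $-\int\spd\nu{D_vm}\,dv\ge-c\,r^2$. On the other hand, $V\in W^{1,1}_{\mathrm{loc}}$ and $\dive V\ge\abs{\pi v}^{-1}\ge\frac12$, so that $-\int\spd V{D_vm}\,dv\ge\frac12$. Adding these inequalities we obtain
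\[
\tfrac14\le\int\abs{\nu+V}\abs{D_vm}\,dv\le c\Big(\int\abs{\nu+V}^2m\,dv\Big)^{1/2}.
\]
The claim follows, because $\abs{\nu+V}\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{omega}]
Fix a weight in $\mc K$ and let $p$ be its rank. It has a compact neighbourhood $U\subset\mc B$ on which $b_p$ has a positive lower bound and for which there are no sequences as in Definition~\ref{def}. Finitely many such neighbourhoods cover $\mc K$, and their number does not depend on $\Lambda$. Since we may add the corresponding functions, it suffices to prove the proposition with $U$ in place of $\mc K$. The constants $c$ may now depend on $U$, but not on $\Lambda$.

\medskip
\emph{Step} 1: \emph{definition of $\omega$.} Let $K=c_*(1+\Lambda)$ with a large constant $c_*$. For $0<r<1$ let $\psi(r)$ be the minimum of $1/r$ and of all values $\ka_{p+1}$, where $\ka\in\C$ is ordered and
\begin{equation}\label{comp}
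F(\ka)\ge f_0/K,\qquad\min_{b\in U}\spd b\ka\le r,\qquad\ka_p\le1,\qquad\ka_n\le1/r.
\end{equation}
These $\ka$ form a compact, possibly empty, set. The function $\psi$ is lower semicontinuous, and it is positive by \eqref{psum}. We claim that
\begin{equation}\label{div}
\int_0^{r_0}\psi\,dr=\infty\qquad\forall\,r_0\in(0,1).
\end{equation}
Otherwise there are $s_j\in[2^{-j},2^{1-j}]$ with $\sum2^{-j}\psi(s_j)<\infty$. For large $j$ we then have $\psi(s_j)<1/s_j$, so that $\psi(s_j)$ is attained by a vector satisfying \eqref{comp}. Dividing these vectors by $2$ we obtain a sequence as in Definition~\ref{def}, contrary to the choice of $U$.

We shall choose $r_0\le\bar r$ small depending on $K$, and afterwards $r_1<r_0$. Set $\delta=\theta'r_1$ and
\begin{equation}
\omega=\frac1I\int_{r_1}^{r_0}(1+\psi(r))\,\omega_r\,dr,\qquad I=\int_{r_1}^{r_0}(1+\psi)\,dr.
\end{equation}
By Lemma~\ref{hess} and the bounds for $\omega_r$, all assertions hold except possibly the last one. Suppose that
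\begin{equation}\label{contra}
\tr(BD^2\omega)<\Lambda
\end{equation}
at some $x\in W_\delta$ for some $B$ of type $b\in U$. We shall derive a bound for $I$ which is independent of $r_1$, $x$, $B$ and $M$. In view of \eqref{div}, this excludes \eqref{contra} when $r_1$ is small.

\medskip
\emph{Step} 2: \emph{a set of definite measure.} Consider the probability measure $dP=I^{-1}(1+\psi)\,m\,dv\,dr$. If $c_*$ is large, \eqref{contra} and Lemma~\ref{hess} give
\begin{equation}\label{mean}
\int E\,dP\le\gamma K.
\end{equation}
Let $Y\subset T_xN$ be spanned by orthonormal eigenvectors of $B$ belonging to $b_1,\dots,b_p$, and let $\pi$ be the projection onto $Y^\perp$, which has dimension $n+1-p\ge2$. By \eqref{mean} and Lemma~\ref{rad}\,(ii), the set
\[
\mc G=\{\,(r,v)\colon E\le K,\ \abs{\nu+V}\ge\gamma\,\}
\]
satisfies $P(\mc G)\ge\gamma$.

For unit vectors $y\in Y$ we have $b_p\abs{\hat hy}^2\le E$, and consequently
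\begin{equation}\label{small}
\abs{hy}\le c\sqrt E,\qquad\abs{\nu-\pi\nu}\le c\,r\sqrt E,\qquad-c\sqrt E\le\ka_1\le\ka_p\le c\sqrt E.
\end{equation}
Here the bound for $\ka_p$ is the minimax principle for $\hat h$, and the bound for $\ka_1$ then follows from \eqref{psum}. If $c_*$ is large, $\ka/K$ therefore satisfies \eqref{comp} at the points of $\mc G$. Hence
\begin{equation}\label{low}
\psi(r)\le\ka_{p+1}\qquad\text{in }\mc G.
\end{equation}

\medskip
\emph{Step} 3: \emph{comparison with the radial curvature.} Choose $r_0$ so small that $\abs{\nu-\pi\nu}\le\min(\theta/4,\gamma/5)$ in $\mc G$. By \eqref{cone} we then have $\spd\nu{\pi v}\le-\theta/2$ in $\mc G$. Thus $\abs{\pi v}\ge\theta/2$, and the angle between $-\nu$ and $V$ is acute, so that $\abs{\nu\wedge V}\ge\gamma/\sqrt2$. It follows that
\begin{equation}
\abs{\pi\nu\wedge\pi v}\ge\gamma\theta/4\qquad\text{in }\mc G.
\end{equation}
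The space $Y+\R\nu+\R v$ therefore has dimension $p+2$, and each of its unit vectors can be written as $X=y+\alpha\nu+\beta v$ with $y\in Y$ and $\abs y+\abs\alpha+\abs\beta\le c$.

The eigenvalues of $h$ on $T_xN$ are the $\ka_i$ and $0$. As $\ka_{p+1}>0$, it is the $(p+2)$-th of them, and one of these unit vectors satisfies $h(X,X)\ge\ka_{p+1}$. By \eqref{small} the form $h'=h+c\sqrt E\,\bar g$ is non-negative, so that
\[
h(X,X)\le3\{h'(y,y)+\alpha^2h'(\nu,\nu)+\beta^2h'(v,v)\}.
\]
Using \eqref{small} once more we conclude
\begin{equation}\label{up}
\ka_{p+1}\le c\,\{h'(v,v)+\sqrt E\}\qquad\text{in }\mc G.
\end{equation}
The right-hand side is non-negative also outside $\mc G$. Hence \eqref{low}, \eqref{up}, Lemma~\ref{rad}\,(i) and \eqref{mean} imply
\begin{align*}
\gamma I\le\iint_{\mc G}(1+\psi)\,m\,dv\,dr
&\le1+c\int_{r_1}^{r_0}\!\int\{h(v,v)+c\sqrt E\}\,m\,dv\,dr\\
&\le c+c\Big(\int_{r_1}^{r_0}\!\int E\,m\,dv\,dr\Big)^{1/2}\le c+c\sqrt{KI}.
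\end{align*}
Thus $I\le cK$, which is the required bound.
\end{proof}

\section{Curvature estimates}\label{curv}

Latin subscripts on scalar functions on $M(t)$, other than $F$, denote covariant derivatives. We abbreviate
\[
\mc L=\frac d{dt}-F^{ij}\nabla_i\nabla_j,\qquad\mc F=\sum F_i,\qquad\mc A=\sum F_i\ka_i^2,\qquad\tilde v=\spd\eta\nu.
\]
The evolution equations \cite[Lemmata 2.1 and 2.2]{G}, together with \eqref{std}, contain the following inequalities.

\begin{lem}\label{evol}
In an orthonormal frame of principal directions, at a point where $\ka_n\ge1$,
\begin{align}
\mc Lh^n_n&\le\mc A\ka_n-f\ka_n^2+c\,\mc F\ka_n+F^{kl,rs}h_{kl;n}h_{rs;n},\\
\mc L\tilde v&\ge\mc A\tilde v-c\sum F_i\abs{\ka_i}-c\,\mc F.
\end{align}
\end{lem}

Moreover, for a function $\zeta(t,x)$ defined in the ambient space the Gau\ss{} formula gives
\begin{equation}\label{Lz}
\mc L\zeta=\frac{\pa\zeta}{\pa t}+f\spd{D\zeta}\nu-F^{ij}D^2\zeta(x_i,x_j).
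\end{equation}

The function $\omega$ will be built from a single flow hypersurface. The next lemma allows us to use it for a definite time.

\begin{lem}\label{time}
Given $\varrho,\delta>0$, there is $\tau>0$, independent of the flow, such that $\abs{u(t,x')-u(t',x')}<\delta$ whenever $\abs{t-t'}\le\tau$ and $\dist(x',\pa\mc D)>\varrho$.
\end{lem}

\begin{proof}
By \eqref{hyp} and \eqref{std}, $0\le-\pa u/\pa t\le c(F-f)\le cH$. Let $\vartheta(x')\ge0$ be a cut-off function which vanishes near $\pa\mc D$ and equals $1$ where $\dist(x',\pa\mc D)\ge\varrho/2$. The divergence theorem gives
\[
2\theta\int_{M(t)}\vartheta H\le\int_{M(t)}\vartheta H\tilde v=\int_{M(t)}\dive_{M(t)}(\vartheta\eta)\le c.
\]
Hence $\int_{\mc D}\vartheta\abs{u(t,\cdot)-u(t',\cdot)}\le c\abs{t-t'}$, and the claim follows from the uniform Lipschitz bound for $u(t,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
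Since $\chi\le0$ on $\pa M(t)$, there is $\varrho>0$ such that $\dist(x',\pa\mc D)>\varrho$ at all points of $M(t)$ where $\chi\ge\sigma/4$.

By \eqref{trace} and compactness there are $c_2>0$ and an open neighbourhood $\mc O\subset\mc B$ of $\Sing$ such that $\tr(BD^2\chi)\ge3c_2$ in $\bar\Om$ for all $B$ of type $b\in\mc O$. If $\Sing=\emptyset$, we take $\mc O=\emptyset$. Let $c_1$ be the constant of Proposition~\ref{omega} for $\mc K=\mc B\setminus\mc O$ and $f_0=\inf f$. Choose first $\e>0$ and then $\Lambda$ such that
\[
\e c_1\le\min(c_2,\sigma/4),\qquad\e\Lambda\ge2c_2+\sup\abs{D^2\chi}.
\]
This determines $\delta$. Let $\tau\le\sigma$ be given by Lemma~\ref{time}.

Fix $t_1\in(0,T^*)$, let $\omega$ be the function associated with $M(t_1)$, and define
\begin{equation}
\zeta=\chi+\e\omega-\frac\sigma2-\frac{t_1-t}\tau\sup\abs\chi
\end{equation}
near the compact set
\[
\mc Q=\{\,(t,x)\colon\max(0,t_1-\tau)\le t\le t_1,\ x\in M(t),\ \chi(x)\ge\sigma/4\,\},
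\]
whose points $x$ lie in $W_\delta$. The function $\zeta$ and its ambient derivatives up to second order are uniformly bounded. It is non-positive where $\chi=\sigma/4$ or $t=t_1-\tau$, and
\[
\tr(BD^2\zeta)\ge2c_2\qquad\text{for all $B$ of type }b\in\mc B.
\]
The vectors $(F_i/\mc F)$ lie in the compact set of decreasingly ordered elements of $\C^*$ with sum $1$, and $\mc B$ is the subset where the last component vanishes. Hence there is a uniform $\e_0>0$ such that
\begin{equation}\label{alt}
F_n\le\e_0\mc F\quad\Longrightarrow\quad F^{ij}D^2\zeta(x_i,x_j)\ge c_2\mc F.
\end{equation}
If $\mc B=\emptyset$, we choose $\e_0$ so that the premise never holds.

Let $\f=-\log(\tilde v-\theta)$, which is bounded, and consider
\begin{equation}
w=\log\ka_n+\f+\lambda\log\zeta\qquad\text{in }\mc Q\cap\{\zeta>0\},
\end{equation}
where $\lambda\ge16$ will be fixed below. It suffices to bound $w$ from above, because $\zeta\ge\sigma/2$ at the points of $M(t_1)$ where $\chi\ge\sigma$. The lower bound for the $\ka_i$ then follows from $H>0$, and the compactness in $\C$ from $F\ge f$.

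The maximum of $w$ is attained. If it is attained at $t=0$, which is only possible for $t_1<\tau$, it is controlled by the curvature of $M(0)$. Otherwise we show that $\ka_n\zeta\le C$ at the maximum point, which bounds $w$. From now on $C$ may depend on $\lambda$, whereas $c$ does not.

We may assume $\ka_n\ge1$. As usual we replace $\ka_n$ by $h_{nn}/g_{nn}$ in normal coordinates which diagonalize $h_{ij}$ at the point, so that $h^n_n$ can be treated as a scalar. With $a_i=h_{nn;i}/\ka_n$ we have
\begin{equation}\label{crit}
a_i+\f_i+\lambda\zeta_i/\zeta=0.
\end{equation}
Since $\tilde v/(\tilde v-\theta)\ge1+\theta$ and $\sum F_i\abs{\ka_i}\le\sqrt{\mc A\mc F}$, Lemma~\ref{evol} yields
\begin{equation}\label{max}
0\le-\frac\theta2\mc A-f\ka_n+c\,\mc F+\frac\lambda\zeta\mc L\zeta+\sum F_iR_i+\frac1{\ka_n}F^{kl,rs}h_{kl;n}h_{rs;n},
\end{equation}
where $R_i=a_i^2-\f_i^2+\lambda\zeta_i^2/\zeta^2$. From \eqref{crit}, $\abs{\f_i}\le c\ka_n$ and $\lambda\ge16$ we obtain the two estimates
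\begin{equation}\label{R}
R_i\le C\Big(\frac{\ka_n}\zeta+\frac1{\zeta^2}\Big),\qquad R_i\le a_i^2-\f_i^2+\frac2\lambda(a_i^2+\f_i^2)\le\frac98a_i^2.
\end{equation}

\medskip
\emph{Case} 1: $\ka_1\le-\ka_n/5$. Then $\mc A\ge F_1\ka_1^2\ge\mc F\ka_n^2/(25n)$. The last term in \eqref{max} is non-positive by concavity, and $\abs{\mc L\zeta}\le c\,\mc F$. The first estimate in \eqref{R} gives $\ka_n^2\le C(\ka_n/\zeta+\zeta^{-2})$, i.e., $\ka_n\zeta\le C$.

\medskip
\emph{Case} 2: $\ka_1>-\ka_n/5$. Let $J=\{i\colon F_i>4F_n\}$. For $i\in J$ we have $F_i-F_n\ge\frac34F_i$ and $0<\ka_n-\ka_i\le\frac65\ka_n$. The formula for the second derivatives of a concave symmetric function, \cite[(1.3)]{G}, and the Codazzi equations give
\begin{align*}
\frac1{\ka_n}F^{kl,rs}h_{kl;n}h_{rs;n}&\le-\frac2{\ka_n}\sum_{i\in J}\frac{F_i-F_n}{\ka_n-\ka_i}h_{ni;n}^2\\
&\le-\frac54\sum_{i\in J}F_i\frac{h_{ni;n}^2}{\ka_n^2}\le-\frac98\sum_{i\in J}F_ia_i^2+c\,\mc F.
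\end{align*}
By the second estimate in \eqref{R}, this absorbs the terms $F_iR_i$ with $i\in J$. By the first, the remaining ones add up to at most $\frac\theta4F_n\ka_n^2$, unless $\ka_n\zeta\le C$ already. In view of \eqref{Lz} we arrive at
\begin{equation}\label{fin}
0\le-\frac\theta4F_n\ka_n^2-f\ka_n+c_3\mc F+\frac C\zeta-\frac\lambda\zeta F^{ij}D^2\zeta(x_i,x_j),
\end{equation}
with $c_3$ independent of $\lambda$. We fix $\lambda\ge16$ with $\lambda c_2\ge c_3\sup\abs\chi$, noting that $\zeta\le\sup\abs\chi$.

If $F_n\le\e_0\mc F$, then \eqref{alt} and \eqref{fin} give $f\ka_n\le C/\zeta$. If $F_n>\e_0\mc F$, we divide \eqref{fin} by $\mc F$ and find $\ka_n^2\le C/\zeta$. In both cases $\ka_n\zeta\le C$.
\end{proof}

\section{Proof of Theorem~\ref{blow}}\label{ex}

We construct a manifold containing a torus which no invariant admissible hypersurface can meet, and then use a barrier to push the flow across this torus.

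Let $b,p,\mu$ be as in \eqref{prof} and $q=n-p\ge1$. We write $\mu+r$ for $(\mu_1+r,\dots,\mu_p+r)$. By monotonicity there is a smooth, positive, integrable function $\psi$ on an interval $(0,r_0]$, $r_0<\frac12$, such that
\begin{equation}\label{model}
\ka(r)=(\mu+r,\psi(r),2/r,\dots,2/r)\in\C,\qquad\inf_rF(\ka(r))>0.
\end{equation}
Indeed, it suffices that $\psi\ge a_j$ on $[2^{-j},2^{1-j}]$.

\medskip
\emph{The manifold.} Write $X=(\xi,z)\in\R^q\times\R$. Let $K_1\subset\R^{q+1}$ be an $O(q)$-invariant convex body of diameter at most $\frac12$, whose boundary is smooth with positive principal curvatures except for a vertex at the origin, near which it is given by
\[
z=U(\abs\xi),\qquad U(0)=0,\qquad U'(r)=1+\int_0^r\psi.
\]
Choose a point $Z$ on the axis and $a>0$ such that $B_{2a}(Z)\subset K_1$, and put $K_\sigma=Z+\sigma(K_1-Z)$. Fix $\sigma_0>1$ such that $\bar B_1(0)$ lies in the interior of $K_{\sigma_0}$. For small $\e>0$ we equip $N=\R^{q+1}\times\mathbb T^p$ with the metric
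\begin{equation}
dX^2+\sum_{i=1}^pe^{2\e\phi_i(X)}(dy^i)^2,\qquad2\phi_i=\mu_i\abs{X-Z}^2+\abs X^2+\abs\xi^2.
\end{equation}
Let $\Om=\{a<\abs{X-Z}<2\}\times\mathbb T^p$. The function $x^0=\abs{X-Z}$ defines Gaussian coordinates with $\mc S_0=S^q\times\mathbb T^p$.

If $S\subset\R^{q+1}$ is a hypersurface with normal $\nu$ and principal curvatures $\tilde\ka\in\R^q$, then $S\times\mathbb T^p$ has, up to order, the principal curvatures
\begin{equation}\label{prod}
\big(\e(s\mu+\ell),\,\tilde\ka\big),\qquad s=\spd{X-Z}\nu,\qquad\ell=\spd X\nu+\spd{(\xi,0)}\nu.
\end{equation}

\medskip
\emph{The barriers.} Away from the vertex, $\pa K_1$ satisfies $2a\le s\le\frac12$, $\spd X\nu>0$ and $\spd{(\xi,0)}\nu\ge0$. At the corresponding point of $\pa K_\sigma$, $1\le\sigma\le\sigma_0$, we have $s_\sigma=\sigma s$ and $\ell_\sigma\ge\ell+(\sigma-1)s$. Hence
\[
\ell_\sigma/s_\sigma\ge\min(1,\ell/s).
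\]
Near the vertex, with $r=\abs\xi$, we have $\ell\ge r/\sqrt2$, so that $\ell/s\ge r$. There the principal curvatures of $\pa K_1$ are bounded from below by a positive multiple of $(\psi(r),2/r,\dots,2/r)$. Outside a neighbourhood of the vertex, $\ell/s$ and the principal curvatures have positive lower bounds. The same is true on the sphere $\pa B_1(0)$, where $s\ge\frac12$.

Consequently, if $\e$ is small, at each smooth point of these hypersurfaces the vector \eqref{prod} is componentwise at least $\e s\,\ka(r)$ for some $r\in(0,r_0]$. By \eqref{model} there is $c_4=c_4(\e)>0$ such that $\pa B_1(0)\times\mathbb T^p$ and the smooth parts of $\pa K_\sigma\times\mathbb T^p$, $1\le\sigma\le\sigma_0$, are admissible with
\begin{equation}\label{bar}
F\ge c_4.
\end{equation}

\medskip
\emph{The flow.} Let $f>0$ be a smooth function of $x^0$ which equals $c_4/2$ for $x^0\ge2a$ and is sufficiently large at $x^0=a$. We start the flow \eqref{flow} at $\pa B_1(0)\times\mathbb T^p$. Let $[0,T^*)$ be the maximal interval on which it exists as a flow of admissible graphs over $\mc S_0$, cf.\ \cite[Chapter 2]{CP}. By uniqueness $M(t)=S(t)\times\mathbb T^p$. The inequality $F\ge f$ is preserved, so that $S(t)$ moves inwards. At a minimum point of $x^0\ge a$ we have $\tilde\ka_i\le1/a$, and hence $f\le F\le c$. Since $f$ is larger than this near $x^0=a$, the flow stays in a compact subset of $\Om$.

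Next we prove the $C^1$-estimate. By \eqref{psum} and \eqref{prod}, $\tilde\ka_i\ge-c_5\e$ on $S(t)$, with $c_5$ independent of $\e$ and $f$. Therefore $s+\frac12c_5\e\abs{X-Z}^2$ does not increase along the negative gradient flow of $\frac12\abs{X-Z}^2$ on $S(t)$. Every trajectory accumulates at a critical point, where $s=\abs{X-Z}\ge a$. Thus $s\ge a-2c_5\e\ge a/2$, provided $\e$ was chosen small enough, and \eqref{hyp} holds uniformly on $[0,T^*)$.

Let $\sigma(t)=\sigma_0-c_4t/2$ and define $T_1$ by $\sigma(T_1)=1$. We claim that $S(t)$ lies in the interior of $K_{\sigma(t)}$ as long as $t\le T_1$. A first contact cannot occur at the vertex, since $S(t)$ is of class $C^2$ and $U'(0)=1$. At any other contact point the normals agree and $x^0\ge2a$. By monotonicity and \eqref{bar}, $S(t)$ has inward speed $F-f\ge c_4/2$ there, while that of $\pa K_{\sigma(t)}$ is at most $c_4/4$. This is impossible at a first contact.

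If $T^*>T_1$, then $S(T_1)$ does not enclose the origin, whereas $S(0)$ does. Some $S(t)$ then passes through the origin. There $\ell=0$, and the vector \eqref{prod} is orthogonal to $b$, which contradicts admissibility. Hence $T^*\le T_1$.

If the principal curvatures were bounded on $[0,T^*)$, they would lie in a compact subset of $\C$, because $F\ge f$. The equation would be uniformly parabolic and concave, and the estimates of Krylov and Schauder would extend the flow beyond $T^*$. Thus the curvature is unbounded.

Finally, let $\mu=0$. The Hessian of $\chi=\abs X^2$ has the eigenvalue $2$ on $\R^{q+1}$ and the eigenvalue $2\e(\abs X^2+\abs\xi^2)\ge0$ in the $p$ directions of the torus. This proves the last assertion.\qed

\section{Proof of Theorems~\ref{quot} and~\ref{iff}}

\begin{proof}[Proof of Theorem~\ref{quot}]
The quotients $Q_i=H_i/H_{i-1}$, $1\le i\le k$, are positive and monotone in $\C_k$. Letting the $i-1$ largest components tend to infinity we obtain
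\begin{equation}\label{Qi}
0<Q_i\le\ka_1+\dots+\ka_{n-i+1}\le n\ka_{n-i+1}.
\end{equation}
Moreover, $Q_k$ vanishes on $\pa\C_k$, and, with $H_{-1}=0$,
\[
\sum_i\frac{\pa Q_k}{\pa\ka_i}=n-k+1-(n-k+2)\frac{H_kH_{k-2}}{H_{k-1}^2}\le n.
\]
For $b\in\mc B$ the ray $\ka-t(1,\dots,1)$ leaves $\C_k$ at some $t\le\spd b\ka$, so that $Q_k\le n\spd b\ka$. Consequently,
\begin{equation}\label{Fq}
F^{k-l}=Q_{l+1}\cdots Q_k\le c\,\spd b\ka\prod_{i=n-k+2}^{n-l}\ka_i,
\end{equation}
where all factors are positive. If $p\ge n-l-1$, then \eqref{sing} and \eqref{Fq} imply
\[
F(\ka^j)^{k-l}\le c\,2^{-j}\max(1,\ka^j_{p+1})\to0.
\]
Hence singular weights have rank at most $n-l-2$. On the other hand, every weight has rank at least $n-k+1$, since the vector with $n-k$ zeros followed by $k$ ones belongs to $\C_k$. Thus $\Sing=\emptyset$ if $k-l\le2$.

Let $k-l\ge3$. If \eqref{qc} holds, then $(\chi_1,\dots,\chi_{n-l-2},R,\dots,R)\in\C_k$ for large $R$. Its scalar product with a singular weight $b$ is positive and equals $\sum b_i\chi_i$. Hence $\chi$ is $F$-convex.

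Finally, let $p=n-k+1$. By \eqref{Qi}, $b=(1/p,\dots,1/p,0,\dots,0)$ is a weight. At the points \eqref{prof} with $\mu=0$ and $a_j=1$ we have $H_k\ge2^{j(k-3)}$ and $H_l\le c\,2^{jl}$. Since $l\le k-3$, this is a singular profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
The implication (i)$\Rightarrow$(ii) is Corollary~\ref{int}, (iii) follows from (ii) with $\mc D=\mc S_0$, and (iii)$\Rightarrow$(iv) is Theorem~\ref{blow}. It remains to produce a singular profile from a singular weight $b$ of rank $p$. For the quotients this is contained in Theorem~\ref{quot}.

Let $\C=\C_2$. If $\mu\in\R^{n-1}$ has a positive sum, then $(\mu,R)\in\C_2$ for large $R$. Hence the only weight is $\frac1{n-1}(1,\dots,1,0)$. By concavity and symmetry, $F$ does not decrease when the first $n-1$ components of $\ka^j$ are replaced by their mean, which is at most $2^{-j}$. We obtain \eqref{prof} with $\mu=0$ and $a_j=\ka^j_n$.

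Let $\C$ be polyhedral. Then so is $\C^*$, and $b$ has a neighbourhood $U\subset\mc B$ such that $2b'-b\in\C^*$ for all $b'\in U$. The corresponding sequence $\ka^j$ satisfies $\spd b{\ka^j}\le2^{1-j}$.

Let $\pi$ be the projection onto the first $p$ components, and let $g_1,\dots,g_L$ generate $\bar\C$. The vectors $\pi\ka^j$ are bounded, by \eqref{sing} and \eqref{psum}. By Carath\'eodory's theorem each is a non-negative combination of linearly independent vectors $\pi g_i$. Hence
\[
\pi\ka^j=\sum_it^j_i\,\pi g_i,\qquad0\le t^j_i\le c_6.
\]
Let $I_0=\{i\colon\spd b{g_i}=0\}$. Since $\spd b\cdot$ only depends on the first $p$ components, $t^j_i\le c\,2^{-j}$ for $i\notin I_0$. Put
\[
\mu'=c_6\sum_{i\in I_0}\pi g_i,\qquad\hat\ka^j=\ka^j+\sum_{i\in I_0}(c_6-t^j_i)g_i\in\C.
\]
Then $\sum b_i\mu'_i=0$ and $F(\hat\ka^j)\ge F(\ka^j)$. Moreover $\pi\hat\ka^j=\mu'+O(2^{-j})$, and the other components of $\hat\ka^j$ differ from those of $\ka^j$ by a bounded amount. For a large constant $R$, the vector $\hat\ka^j/R$ is therefore componentwise at most the vector \eqref{prof} with $\mu=\mu'/R$ and $a_j=\ka^j_{p+1}+1$. By monotonicity and homogeneity, this is a singular profile.
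\end{proof}

\end{document}
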